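\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\underline{\bf #1}.\ }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\title{\bf The magnetic response of an electron gas without smearing, and the trace formula for long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the orbital magnetization $M$ and the susceptibility $\chi$ of a confined gas of independent electrons at temperatures $T$ of order $\hbar$ and below. Combescure and Robert expressed smeared versions of $M$ and $\chi$ through classical periodic orbits. We obtain such formulas for $M$ and $\chi$ themselves, assuming a quantitative closing lemma which holds for Anosov flows and for a class of potential wells. For these systems we prove the Gutzwiller trace formula up to any multiple of $\log(1/\hbar)$. For analytic Anosov systems we prove it up to times $c/\hbar$, which in dimension two is a fixed fraction of the Heisenberg time. This covers all temperatures $T\ge C\hbar^2\log(1/\hbar)$. We also show that non-degeneracy of all periodic orbits does not suffice to remove the smearing, and we find the optimal temperature above which Landau's formula holds for every system.
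\end{abstract}

\section{Introduction}

The orbital magnetism of independent electrons has two semiclassical parts. One is the small smooth term discovered by Landau. The other oscillates with the field and dominates in ballistic microstructures. Physicists compute it by inserting Gutzwiller's sum over periodic orbits into the thermodynamic potential \cite{ruj}. At temperature $T$ an orbit of period $t$ is damped by a factor of order $e^{-\pi t/\sigma}$, where $\sigma=\hbar/k_BT$. All periods therefore contribute, whereas the usual mathematical trace formula \cite{me,pu,crr} controls a bounded interval of time.

Combescure and Robert \cite{cr} proved complete expansions of $M$ for $T\ge\hbar^{1-\eps}$. For $T$ of order $\hbar$ they obtained the periodic orbit terms for smeared quantities $M_\tau,\chi_\tau$, defined by discarding the times larger than a fixed $\tau$. They expected that suitable assumptions on the classical flow would allow $\tau=\infty$, and pointed to the stationary phase argument at large times as the difficulty.

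Several trace formulas for long times have been proved since, for uniformly hyperbolic dynamics. Jakobson, Polterovich and Toth \cite{jpt}, Schenck \cite{sch} and, for general Anosov energy levels, Moy \cite{moy} reach a small multiple of $\log(1/\hbar)$. Faure \cite{fa} reaches any multiple of $\log(1/\hbar)$ for quantized Anosov maps of the torus. To remove the smearing at a given $\sigma$ in dimension $n$, the a priori bounds require times beyond $(n-1)(\sigma/\pi)\log(1/\hbar)$. A small multiple of $\log(1/\hbar)$ can thus only deal with small $\sigma$.

This paper has two aims:
\begin{description}
\item{\quad --} to remove the smearing, for all $\sigma$ and even for $T\ll\hbar$, by proving the trace formula on much longer time intervals;
\item{\quad --} to show that this cannot be done under the hypotheses of \cite{cr} alone.
\end{description}

We write the trace as a discrete path integral, as Colin de Verdi\`ere did for bounded times \cite{cdv}, and we use coherent states, as in \cite{crr}. Taking absolute values in an integral with $N$ steps then costs only a factor $C^N$. What limits the stationary phase method is the size of the inverse Hessian of the action, and this is governed by a closing lemma. The Ehrenfest time plays no role. The relation between hyperbolicity and the invertibility of this Hessian is well known in dynamics \cite{amb}.

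The paper is organized as follows.
\begin{itemize}
\item In section 2 we separate the mean part of the response. Without any assumption on the flow, Landau's formula holds for $k_BT\ge(2+\eps)\hbar\log(1/\hbar)/\pi T_0$, where $T_0$ is the shortest period. The constant 2 is optimal.
\item In section 3 we prove the trace formula for long times (Theorem \ref{long}).
\item In section 4 we deduce our main result, the periodic orbit expansion of the true magnetization and susceptibility (Theorem \ref{main}).
\item In section 5 we exhibit planar wells whose orbits are all non-degenerate, so that every $M_\tau$ is bounded, while $M$ is not $O(\hbar^{-1+\eps})$. We also show that in an analytic planar well one elliptic orbit with twist destroys the absolute convergence of the orbit sum, for every $\sigma$.
\end{itemize}

\section{The mean response and the Landau regime}

The configuration space is $\R^n$, as in \cite{cr}, or a closed Riemannian manifold of dimension $n$. Given a smooth potential $V$ and a smooth one-form $a$, put
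\[
H_\kappa(q,p)=\tfrac12|p-\kappa a(q)|^2+V(q),\qquad
\widehat H_\kappa=\tfrac12\Pi^*\Pi+V,\qquad \Pi=-i\hbar\, d-\kappa a .
\]
On $\R^n$ we assume
\begin{description}
\item{(H.1)} $V\ge1$ and $|\partial^\alpha V|\le C_\alpha V$;
\item{(H.2)} $|\partial^\alpha a|\le C_\alpha V^{1/2}$;
\item{(H.3)} $V(q)\ge c_0(1+|q|^2)^{s/2}$ for some $s,c_0>0$.
\end{description}
We fix $\kappa$ and the chemical potential $\mu$, write $H=H_\kappa$, and assume
\begin{description}
\item{(H.4)} $\mu$ is a non-critical value of $H$.
\end{description}
These four hypotheses hold throughout, and $\hbar$ is small. With $\beta=1/k_BT$, $F_\beta(x)=-\beta^{-1}\log(1+e^{-\beta x})$ and $f_\beta=F_\beta'$, we define
\[
\Omega=\Tr F_\beta(\widehat H_\kappa-\mu),\qquad M=\partial_\kappa\Omega,\qquad \chi=\partial_\kappa^2\Omega .
\]
We write $\sigma=\beta\hbar$, $h=2\pi\hbar$ and $L=\log(1/\hbar)$.

Let $\Phi^t$ be the flow of $H$ and $\Sigma=\{H=\mu\}$. Periodic orbits $\gamma\subset\Sigma$ have positive period, and repetitions count as different orbits. We denote by $T_\gamma=r_\gamma T_\gamma^*$ the period, $T_\gamma^*$ being the primitive period, by $S_\gamma=\int_\gamma p\,dq$ the action, by $\nu_\gamma$ the Maslov index and by $P_\gamma$ the linearized Poincar\'e map. We set
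\[
\Theta_\gamma=\frac{S_\gamma}\hbar+\frac{\pi\nu_\gamma}2,\qquad
A_\gamma=\frac{T_\gamma^*}{2\pi|\det(1-P_\gamma)|^{1/2}},\qquad
m_\gamma=\int_0^{T_\gamma^*}\partial_\kappa H(\gamma(t))\,dt .
\]
From section 3 on we shall assume
\begin{description}
\item{(H.5)} every periodic orbit is non-degenerate: $\det(1-P_\gamma)\ne0$.
\end{description}
Let $T_0$ be the shortest period (any positive number if there is none), and fix $0<\tau_0<T_0/4$. Let $\vartheta$ be smooth and non-increasing, equal to 1 on $]-\infty,1-\eps_0]$ and to 0 on $[1,\infty[$, where $\eps_0\le1/4$ is as small as we need. Put $\rho_\tau(t)=\vartheta(|t|/\tau)$.

Derivatives in $\kappa$ will be handled through a parameter $u\in[-1,1]$:
\[
X_u=\frac{\widehat H_{\kappa+\hbar u}-\mu}{\hbar},\qquad
\widetilde g(x)=\frac1{2\pi}\int g(t)e^{-itx}dt,\qquad
Z(g,u)=\Tr\widetilde g(X_u).
\]
Since $u$ does not enter the principal symbol, all dynamical hypotheses concern only the given pair $(\mu,\kappa)$.

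We use the trace formula for bounded times in the following form \cite{me,pu,crr}. Let $g\in C_0^\infty(]0,\infty[)$, and suppose that the orbits with period in its support are non-degenerate. Then $Z(g,u)=Z_J(g,u)+O(\hbar^J)$ for each $J$, where
\begin{equation}\label{gutz}
Z_J(g,u)=\sum_\gamma A_\gamma e^{i\Theta_\gamma}\sum_{k<J}\hbar^kd_{\gamma,k}(g,u),
\qquad d_{\gamma,0}(g,u)=g(T_\gamma)e^{-iur_\gamma m_\gamma}.
\end{equation}
Each $d_{\gamma,k}$ is a linear combination of derivatives of $g$ at $T_\gamma$. The expansion is uniform on bounded sets of test functions and can be differentiated in $u$. It persists if a pseudodifferential operator is inserted in the trace, $d_{\gamma,0}$ being multiplied by the mean of its principal symbol on $\gamma$. The terms of $\gamma$ are then unchanged if the operator is microlocally the identity near $\gamma$, and they vanish if it is microlocally zero there.

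Let
\[
w_\sigma(t)=\frac{\pi}{\sigma t\sinh(\pi t/\sigma)},\qquad g_\sigma=\mathbf 1_{t>0}\,(1-\rho_{3\tau_0})\,w_\sigma .
\]
We have $F_\sigma''=-(t^2w_\sigma)^\sim$. Hence $F_\sigma-F_\sigma*\widetilde\rho_{3\tau_0}=2\re\widetilde g_\sigma$, since both sides have the same second derivative and vanish at $+\infty$. As $F_\beta(x)=\hbar F_\sigma(x/\hbar)$, we get the exact splitting $\Omega=\overline\Omega+\Omega_{osc}$, with
\begin{equation}\label{split}
\overline\Omega=\hbar\Tr(F_\sigma*\widetilde\rho_{3\tau_0})(X_0),\qquad
\hbar^{m-1}\partial_\kappa^m\Omega_{osc}=2\re\partial_u^mZ(g_\sigma,0).
\end{equation}
Accordingly $M=\overline M+M_{osc}$ and $\chi=\overline\chi+\chi_{osc}$. Cauchy's inequalities and $|\sinh z|\ge\sinh\re z$ give, for all $t,\sigma>0$,
\begin{equation}\label{w}
|w_\sigma^{(l)}(t)|\le C^{l+1}\,l!\;t^{-l-2}\,e^{-(1-\eps_0)\pi t/\sigma}.
\end{equation}

\begin{lemma}\label{apriori}
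For each $m$ there is a continuous seminorm on $\mathcal S(\R)$ such that $|\partial_u^m\Tr\phi(X_u)|\le\hbar^{1-n}\|\phi\|_m$. In particular, for $\tau\ge\tau_0$ and $\sigma>0$,
\begin{equation}\label{tail}
|\partial_u^mZ((1-\rho_\tau)g_\sigma,u)|\le C\hbar^{1-n}(1+\sigma+\tau)^{C}e^{-(1-2\eps_0)\pi\tau/\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=(X_u+i)^{-1}$. By (H.4) and the Weyl law with sharp remainder \cite{ro}, an interval of length $\hbar$ near $\mu$ contains $O(\hbar^{1-n})$ eigenvalues. The counting function is polynomially bounded, so $\|R^p\|_{\rm tr}=O(\hbar^{1-n})$ for $p$ large.

The operators $(\partial_uX_u)R$ and $(\partial_u^2X_u)R$ are uniformly bounded. On $\R^n$ this follows from (H.1), (H.2) and the identity
\[
\re\langle\widehat Hf,Vf\rangle=\tfrac12\|V^{1/2}\Pi f\|^2+\|Vf\|^2-\tfrac{\hbar^2}4\langle(\Delta V)f,f\rangle .
\]
Write $\phi(X_u)=\phi_1(X_u)R^{(m+1)(p+1)}$. By the Helffer--Sj\"ostrand formula, the $u$-derivatives of $\phi_1(X_u)$ are bounded in norm by seminorms of $\phi$. A derivative of order at most $m$ of the second factor is a sum of products of bounded operators, and each product contains a block $R^p$. This proves the first claim. The second follows from it and (\ref{w}).
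\end{proof}

We shall also use the interpolation inequality, in sup norms on $[-1,1]$,
\begin{equation}\label{interp}
\|F^{(m)}\|\le C_m\big(\|F\|+\|F\|^{1/2}\|F^{(2m)}\|^{1/2}\big).
\end{equation}
Let $B=da$ and $\|B\|^2=\sum_{j<k}B_{jk}^2$, and let $d\sigma_\mu$ be the Liouville measure on $\Sigma$. The Landau susceptibility is
\[
\chi_L=\frac{\hbar^{2-n}}{12(2\pi)^n}\int_\Sigma\|B\|^2d\sigma_\mu .
\]

\begin{lemma}\label{mean}
For $k_BT\le\hbar^{1/2}$, and locally uniformly in $(\mu,\kappa)$, $\overline\Omega$ has a complete expansion in powers of $\hbar$ and $\beta^{-2}$, which can be differentiated in $\kappa$. Moreover $\overline M=\kappa\chi_L+O(\hbar^{3-n})$ and $\overline\chi=\chi_L+O(\hbar^{3-n})$.
\end{lemma}

\begin{proof}
With $F_\infty(x)=\min(x,0)$ we have $F_\sigma=-f'_\sigma*F_\infty$. Thus
\[
\overline\Omega=-\int f_\beta'(\lambda-\mu)\,\Omega^0(\lambda)\,d\lambda,\qquad
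\Omega^0(\lambda)=\hbar\Tr(F_\infty*\widetilde\rho_{3\tau_0})\Big(\frac{\widehat H_\kappa-\lambda}\hbar\Big).
\]
No non-zero period lies in the support of $\rho_{3\tau_0}$. So for $\lambda$ near $\mu$ the smoothed Riesz mean $\Omega^0$ has an expansion $h^{-n}\sum\hbar^jW_j(\lambda,\kappa)$ with smooth coefficients \cite{ro,hr}. The other values of $\lambda$ contribute $O(\hbar^\infty)$, because $\beta\ge\hbar^{-1/2}$. Taylor's formula at $\lambda=\mu$ now gives the expansion of $\overline\Omega$. By Lemma \ref{apriori}, applied after cutting off below the spectrum, the derivatives in $\kappa$ are bounded by powers of $\hbar^{-1}$. So (\ref{interp}) allows us to differentiate.

Let $\varphi$ vanish near $+\infty$, with $\varphi''$ smooth and supported near $\mu$. Then $\Tr\varphi(\widehat H_\kappa)=-\int\varphi''\Omega^0d\lambda+O(\hbar^\infty)$. By the functional calculus, the part of this trace that depends on $\kappa$ is
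\[
-\frac{\hbar^2\kappa^2}{24\,h^n}\int\|B\|^2\varphi''(H)\,dq\,dp+O(\hbar^{3-n}).
\]
Hence $W_0$ and $W_1$ do not depend on $\kappa$, and $\partial_\kappa W_2=\frac\kappa{12}\int\|B\|^2d\sigma_\lambda$. The last integral is independent of $\kappa$.
\end{proof}

\begin{theorem}\label{landau}
Let $\eps>0$. Uniformly for $(2+\eps)\hbar L/\pi T_0\le k_BT\le\hbar^{1/2}$,
\[
M=\kappa\chi_L+o(\hbar^{2-n}),\qquad \chi=\chi_L+o(\hbar^{2-n}).
\]
The statement is false in general for $\eps=0$.
\end{theorem}

\begin{proof}
Choose $\tau<T_0$ and $\eps_0$ with $(1-2\eps_0)(2+\eps)\tau>2T_0$. Then $\partial_u^mZ(\rho_\tau g_\sigma,u)=O(\hbar^\infty)$ by (\ref{gutz}), and the right side of (\ref{tail}) is $o(\hbar^{3-n})$. We conclude by (\ref{split}) and Lemma \ref{mean}.

For the last assertion consider the Fock--Darwin model
\begin{equation}\label{fd}
n=2,\qquad V=1+\tfrac12|q|^2,\qquad a=\tfrac12(-q_2,q_1),\qquad E=\mu-1>0 .
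\end{equation}
Its levels are $1+\hbar(j\sqrt{1+\kappa^2/4}+\kappa l/2)$, with $j\ge1$ and $l=1-j,3-j,\dots,j-1$. At $\kappa=0$ we have $T_0=2\pi$ and
\[
\chi=\sum_{j\ge1}\Big[\frac{\hbar^2}{12}(j^3-j)f_\beta'(\hbar j-E)+\frac\hbar4j^2f_\beta(\hbar j-E)\Big].
\]
Take $\pi T_0/\sigma=2L$ and apply Poisson summation. The zero frequency gives $E/12=\chi_L$, up to $O(\hbar^\infty)$. The first harmonic dominates the others, and
\[
\chi-\chi_L=-\frac{E^3}{6\hbar^2}\,\frac{2L}{\sinh2L}\,\big(\cos(2\pi E/\hbar)+o(1)\big).
\]
This is unbounded.
\end{proof}

\begin{remark}
The constant in $\chi_L$ differs from the one printed in \cite{cr}. The example confirms the value used here, for the convention $\chi=\partial_\kappa^2\Omega$.
\end{remark}

\section{A trace formula for long times}

In this section $\tau_0$ is the unit of time; this only affects constants. Phase space carries the Sasaki metric. A \emph{chain} is a cyclic sequence $\x=(s_j,z_j)_{j\in\Z/N\Z}$, $N\ge2$, of real \emph{steps} $s_j$ and points $z_j$ of phase space. Its \emph{duration} is $\sum s_j$, and its \emph{defect} $\mathcal D$ is given by
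\[
\mathcal D(\x)^2=\sum_jD(s_j,z_{j+1},z_j)^2,\qquad
D(s,z',z)^2=\operatorname{dist}(z',\Phi^sz)^2+(H(z)-\mu)^2 .
\]
A chain is \emph{exact} if $\mathcal D=0$. Distances between chains, and the norm $|\cdot|$, are taken in $\ell^2$. Our closing hypothesis is the following.
\begin{description}
\item{(H.6)} There is a non-decreasing function $G(t)\ge1$ such that every chain with steps in $[1/4,3]$, duration $t$ and defect $\mathcal D\le1/G(t)$ lies within distance $G(t)\mathcal D$ of an exact chain.
\end{description}
We put
\[
\eta=\limsup_{t\to\infty}t^{-1}\log G(t).
\]

An exact chain of positive duration has the form $\x^*=(t_{j+1}-t_j,\gamma(t_j))_j$, with $t_N=t_0+T_\gamma$. A small change of the $t_j$ will be called \emph{sliding}. Let $v=(\xi_j,y_j)_j\in\R^{2nN}$, where $\xi_j\in\R$ and $y_j$ is a tangent vector at $\gamma(t_j)$ orthogonal to $\dot\gamma(t_j)$. We denote by $\x^*+v$ the chain $(t_{j+1}-t_j+\xi_j,\exp y_j)_j$.

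Two elementary facts hold entry by entry, and hence with constants independent of $N$ and $\gamma$. First, a chain at a small distance $d$ from $\x^*$ can be written $\x^{**}+v$, where $\x^{**}$ is obtained by sliding $\x^*$ by $O(d)$ and $|v|=O(d)$. This representation is locally unique. Second, $\mathcal D(\x^*+v)$ is comparable to the norm of a vector
\begin{equation}\label{lin}
\mathcal Lv+O(|v|_\infty|v|),\qquad
\mathcal Lv=\big(y_{j+1}-d\Phi^{t_{j+1}-t_j}y_j-\xi_j\dot\gamma(t_{j+1}),\ dH(y_j)\big)_j .
\end{equation}

\begin{proposition}\label{ex}
{\rm(a)} If the flow on $\Sigma$ is Anosov, then (H.5) and (H.6) hold, with $G$ constant.

{\rm(b)} Suppose that the flow on $\Sigma$ is smoothly conjugate to a time change of the flow $(e^{-i\omega_jt}\zeta_j)_j$ on an ellipsoid $\sum\omega_j|\zeta_j|^2=E$ in $\mathbb C^n$, and that the ratios $\omega_i/\omega_j$, $i\ne j$, are Diophantine. Then (H.5) and (H.6) hold, with $G$ a polynomial.
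\end{proposition}

\begin{proof}
(H.5) is clear in both cases. Moving the chain by $O(\mathcal D)$, we may assume that it lies on $\Sigma$.

(a) The closing lemma with Lipschitz estimates \cite{pi,fh} shows that the chain is $\x^*+v$ with $|v|_\infty=O(\mathcal D)$. The stable and unstable components of $(y_j)$ are recovered from $\mathcal Lv$ by geometrically convergent series, and then so are the $\xi_j$. By Young's inequality $|v|\le C|\mathcal Lv|$. So (\ref{lin}) gives $|v|\le C\mathcal D+C\mathcal D|v|$, which proves the claim for small $\mathcal D$.

(b) Let $d$ stand for $\mathcal D$ times a polynomial in the duration $t$, which may change from line to line. The Lipschitz constant of $\Phi^t$ on $\Sigma$ is $O(1+t)$. So the chain stays within $d$ of the trajectory of $z_0$, and this trajectory closes up to $d$. In the linear model, $|(e^{-i\omega_jt'}-1)\zeta_j|\le d$ for all $j$ and some $t'$ comparable to $t$. If $\zeta_j$ is the largest component, then $t'$ is within $d$ of $2\pi\Z/\omega_j$. The Diophantine condition then gives $|\zeta_i|\le d$ for $i\ne j$. Thus $z_0$ is within $d$ of a periodic point whose period is within $d$ of $t$. Its orbit supplies the exact chain.
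\end{proof}

\begin{remark}\label{wells}
Case (a) includes weak fields and potentials on negatively curved manifolds. Case (b) includes the model (\ref{fd}) for almost every $\kappa$, and also non-quadratic wells. Indeed, let $V_0,a_0$ be as in (\ref{fd}), and let $\phi$ map a domain with analytic Jordan boundary conformally onto the disc $\{V_0<\mu\}$. Near the closed domain put $V-\mu=|\phi'|^2(V_0\circ\phi-\mu)$ and $a=\phi^*a_0$. Extend them with $V>\mu$ outside, and add a constant to $V$ and $\mu$, so that (H.1--3) hold. The flow on $\Sigma$ is then conjugate to a time change of that of (\ref{fd}).
\end{remark}

We call the system \emph{analytic} if $V$, $a$ and the metric are real analytic near the projection of $\Sigma$. Our test functions may depend on $\hbar$, and satisfy
\begin{equation}\label{g1}
\operatorname{supp}g\subset[2,\tau],\qquad |g^{(l)}(t)|\le C_l\,t^{-l}\quad(l\ge0).
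\end{equation}
In the analytic case we shall also require
\begin{equation}\label{g2}
|g^{(l)}(t)|\le C_0\big(C_0\sqrt{Jl}/t\big)^l\qquad(1\le l\le4J).
\end{equation}
These bounds are stable under products. The cut-offs $\rho_\tau$ satisfy them, uniformly in $J$, for a suitable $\vartheta$. To see this, convolve a fixed smooth cut-off with $4J$ copies of the uniform density on $[-\eps_0/16J,\eps_0/16J]$, and split the copies into $l$ nearly equal groups. The convolution of each group is unimodal with maximum $O(\sqrt{Jl})$, so its total variation is $O(\sqrt{Jl})$. Hence $|\vartheta^{(l)}|\le\min(C_l,(C\sqrt{Jl})^l)$. We use this $\vartheta$ in the analytic case.

\begin{theorem}\label{long}
Assume (H.1--6). Let $m\ge0$ and $|u|\le1$.

{\rm(i)} We have $\sum_{T_\gamma\le t}A_\gamma\le Ce^{Ct}G(t+1)^{4n}$. For each $k$ there is $C=C(k,m)$ such that
\[
|\partial_u^md_{\gamma,k}(g,u)|\le C\,T_\gamma^{C}\,G(T_\gamma+1)^{6k}\max_{l\le2k}|g^{(l)}(T_\gamma)| .
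\]

{\rm(ii)} Let $K>0$ satisfy $6K\eta<1$, and let $g$ satisfy (\ref{g1}) with $\tau=KL$. For every $\ell$ and every sufficiently large fixed $J$,
\[
\partial_u^m\big(Z(g,u)-Z_J(g,u)\big)=O(\hbar^\ell).
\]

{\rm(iii)} Let the system be analytic, and let $g$ satisfy (\ref{g1}) and (\ref{g2}). There is a constant $\Gamma$, depending only on the system, $C_0$ and $\eps_0$, such that
\[
\partial_u^m\big(Z(g,u)-Z_J(g,u)\big)=O(\hbar^\infty)
\qquad\text{whenever}\qquad
\Gamma(\tau+L^2)\le J\le\frac1{\Gamma\hbar\,G(2\tau)^6}.
\]
\end{theorem}

For Anosov flows, (ii) holds with any $K$, and (iii) holds with $\tau=c/\hbar$. We need two lemmas. Below, $c$ and $C$ do not depend on $N$, $J$, $\gamma$ or $\hbar$.

\begin{lemma}\label{geom}
Let $G\ge G(t+1)$, and consider exact chains $\x^*$ of duration at most $t$ with steps in $[1/3,5/2]$. Then
\begin{equation}\label{gap}
|\mathcal Lv|\ge c|v|/G,\qquad \int e^{-|\mathcal Lv|^2}dv\le C^NG^{2n}.
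\end{equation}
The map $(\x^*,v)\mapsto\x^*+v$ is injective for $|v|\le c/G$. At most $C^NG^{2n}$ orbits have period $\le\min(t,3N)$.
\end{lemma}

\begin{proof}
By (H.5), the exact chains in some neighbourhood of $\x^*$ are obtained from it by sliding. They are at distance at least $c|v|$ from $\x^*+v$. So (H.6) gives $c|v|\le G\,\mathcal D(\x^*+v)$ for $v$ small. Letting $v\to0$ along a ray gives the first inequality. This argument applies whenever the steps lie in $]1/4,3[$.

It follows that $2|\mathcal Lv|^2\ge|\mathcal Lv|^2+c|y_0|^2/G^2$. Integrate first in the $\xi_j$, then discard the term $j=N-1$ of $|\mathcal Lv|^2$, and integrate in $y_{N-1},\dots,y_0$ in this order. This gives the second inequality.

By (\ref{lin}) and (\ref{gap}), $\mathcal D(\x^*+v)\ge c|v|/G$ for $|v|\le c/G$. An exact chain at distance $\le c/G$ from $\x^*$ has the form $\x^{**}+v$, and this bound, applied at $\x^{**}$, forces $v=0$. Such a chain is therefore obtained by sliding. Together with local uniqueness, this gives injectivity.

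Finally, consider orbits with period in $[N,2N]$. An exact chain with equal steps depends on $(T_\gamma,z_0)\in\R\times\Sigma$ with Lipschitz constant $C^N$. Different orbits thus give points that are $C^{-N}/G$ apart in a space of dimension $2n$. The count follows by summing over dyadic ranges of periods.
\end{proof}

Let $e(Y)$ be the Gaussian $e^{-|Y|^2/2\hbar}$, cut off radially inside the injectivity radius and normalized in $L^2(\R^n)$. The coherent state transform is
\[
\mathcal Bf(q,p)=h^{-n/2}\int e^{-ip\cdot Y/\hbar}\,e(Y)\,f(\exp_qY)\,dY=:h^{-n/2}\langle\varphi_{q,p},f\rangle .
\]
It is an isometry into $L^2$ of phase space, by Plancherel's formula in $p$ and the invariance of the Liouville measure under the geodesic flow. For $s\in[1/4,3]$ we define the contraction
\[
\mathcal K(s)=\mathcal B\,\exp\big(-isX_u-\hbar X_u^2/2\big)\,\mathcal B^* .
\]

\begin{lemma}\label{kernel}
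There are $\delta_0>0$ and smooth functions $\Psi(s,z',z)$ and $b_k(s,z',z,u)$ on $\{D\le\delta_0\}$ with the following properties.

{\rm(a)} $\im\Psi\ge cD^2$. On $\{D=0\}$, with integrals taken along the trajectory from $z$ to $z'$,
\[
\Psi=\int p\,dq,\qquad d\Psi=p'dq'-p\,dq,\qquad b_0=e^{-iu\int\partial_\kappa H\,dt}\;b_0|_{u=0}\ne0 .
\]

{\rm(b)} Let $\mathcal K_J(s)$ have the kernel $h^{-n}\mathbf 1_{D\le\delta_0}\,e^{i\Psi/\hbar}\sum_{k<J}\hbar^kb_k$. For fixed $J$ we have $\|\mathcal K(s)-\mathcal K_J(s)\|_{\rm HS}=O(\hbar^{J-n})$.

{\rm(c)} In the analytic case, $\Psi$ and the $b_k$ are holomorphic in a fixed complex neighbourhood, where $|b_k|\le C^{k+1}k^k$.
\end{lemma}

\begin{proof}
The factor $e^{-\hbar X_u^2/2}$ allows us to insert on both sides a smooth function of $\widehat H_{\kappa+\hbar u}$ supported near $\mu$. So, up to $O(\hbar^\infty)$ in Hilbert--Schmidt norm, we may restrict $z$ and $z'$ to a compact set.

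Write $(q_s,p_s)=\Phi^sz$. For bounded times, $e^{-is\widehat H_{\kappa+\hbar u}/\hbar}\varphi_z$ is, modulo $O(\hbar^\infty)$, a Gaussian beam $\hbar^{-n/4}e^{i\phi(s,x,z)/\hbar}\sum\hbar^k\alpha_k$ \cite{ra}. The phase solves the eikonal equation to infinite order at $x=q_s$, and
\[
\phi=\int_0^s(p\dot q-H)\,dt+p_s\cdot(x-q_s)+O(|x-q_s|^2),\qquad \im\phi\ge c|x-q_s|^2 .
\]
At $x=q_s$ the amplitude $\alpha_0$ is non-zero and depends on $u$ as stated in (a). Since
\[
e^{-\hbar X_u^2/2}=h^{-1/2}\int e^{-r^2/2\hbar}e^{-irX_u}\,dr,
\]
the kernel of $\mathcal K(s)$ is $h^{-n}\hbar^{-(n+1)/2}$ times an integral in $(x,r)$ with phase
\[
f=\phi(s+r,x,z)-\overline{\phi(0,x,z')}+\mu(s+r)+ir^2/2 .
\]
We have $\im f\ge c(|x-q_{s+r}|^2+|x-q'|^2+r^2)$. Modulo $O((\im f)^{1/2})$ we have $\partial_xf=p_s-p'$ and $\partial_rf=\mu-H(z)$. Therefore
\begin{equation}\label{coerc}
\im f+|\partial_{x,r}f|^2\ge cD^2 .
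\end{equation}
It follows that the kernel is $O(\hbar^\infty)$ where $D\ge\delta_0$ \cite[Theorem 7.7.1]{ho}. When $D=0$, the point $(x,r)=(q_s,0)$ is critical, and the Hessian in $(x,r)$ has positive definite imaginary part. Stationary phase with a complex phase and parameters \cite[Theorem 7.7.12]{ho} gives $\Psi$ and the $b_k$. On $\{D=0\}$, $\Psi$ and $d\Psi$ are the values of $f$ and $df$ at the critical point, which are those in (a).

To bound $\im\Psi$, let $Q(\xi,y)$ be the Hessian of $f$ at such a point, where $\xi$ stands for $(x,r)$ and $y$ for $(s,z',z)$. The Hessian of $\Psi$ at a real vector $y$ is the critical value
\[
Q(\xi_c,y)=Q(\re\xi_c,y)+Q(\im\xi_c,0).
\]
Its imaginary part is non-negative. If it vanishes, then $\xi_c$ is real, and (\ref{coerc}) shows that $y$ is tangent to $\{D=0\}$. Hence $\im\Psi\ge cD^2$ for small $\delta_0$. Local choices of $\Psi$ and $b_k$ differ by functions flat on $\{D=0\}$. These change the kernel by $O(\hbar^\infty)$, so the local choices can be patched together. This proves (a) and (b).

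In the analytic case we solve the eikonal equation exactly, by complex characteristics. Their initial points $y$ give holomorphic coordinates $(s,y)$ near the ray, because $\partial_qq_s+i\partial_pq_s$ is invertible. For $\alpha_k'=\alpha_k/\alpha_0$ and $k\ge1$, the transport equations read $\partial_s\alpha_k'=\mathcal E(s)\alpha'_{k-1}$, with zero initial data. Here $\mathcal E(s)$ is a second order operator in $y$ with holomorphic coefficients. So $\alpha'_k$ is an integral, over a simplex of volume at most $C^k/k!$, of a product of $k$ such operators applied to 1. Cauchy's inequalities on $k$ nested polydiscs give $|\alpha_k'|\le(Ck^2)^k/k!\le(C'k)^k$. By the holomorphic Morse lemma, $b_k$ is a sum over $l\le k$ of $(\Delta/2)^l/l!$ applied to $\alpha_{k-l}$ times a fixed holomorphic function. Cauchy's inequalities now give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
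We prove (ii) and (iii) together, and obtain (i) in the last step. By the partition of unity $\rho_{2N}-\rho_N$, $N=2,4,8,\dots$, we may assume that $g$ is supported in $[3N/4,2N]$, with $N\le2\tau\le1/\hbar$. Put
\[
G=G(\tau+2),\quad\Lambda=L\quad\text{in case (ii)},\qquad
G=G(2\tau),\quad\Lambda=\sqrt{\Gamma_1J}\quad\text{in case (iii)},
\]
and
\[
R=G\Lambda\sqrt\hbar,\qquad \lambda=\frac{\delta}{G^2R}.
\]
The constant $\delta$ is small; in case (ii) it may depend on $J$. In case (iii) we choose first $\delta$, then $\Gamma_1$ large, then $\Gamma$ large. The hypotheses give $\lambda\ge\hbar^{-c}$ and $R\le\hbar^{1/3}$ in case (ii), and $\lambda\ge e$ in case (iii). In both cases $R\le\delta/G^2$.

\medskip\noindent\emph{Step 1: the path integral.}
To compensate for the Gaussian factors in $\mathcal K$, set
\[
g^\sharp(t,\eps)=\sum_{l<J}\frac{(-N\eps^2/2)^l}{l!}\,g^{(2l)}(t).
\]
In case (ii), $g^\sharp(t,\sqrt\hbar)$ is bounded. In case (iii), (\ref{g2}) and $(2l+i)^l/l!\le e^{2l+i}$ give
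\begin{equation}\label{sharp}
|\partial_t^ig^\sharp(t,\eps)|\le C(CJ/N)^i\sum_l(CJ|\eps|^2/N)^l\le C'(CJ/N)^i
\end{equation}
for $i\le2J$ and complex $\eps$ with $|\eps|\le\delta/\Lambda$. With $y=N\hbar x^2/2$ we have
\[
\frac1{2\pi}\int g^\sharp(t,\sqrt\hbar)\,e^{-itx-y}\,dt=\widetilde g(x)\,e^{-y}\sum_{l<J}\frac{y^l}{l!}.
\]
For any fixed $J'\le J$, this differs from $\widetilde g(x)$ by at most $|\widetilde g(x)|y^{J'}$. By (\ref{g1}), $|\widetilde g(x)|\le C_pN\langle Nx\rangle^{-p}$, so the difference is $O(\hbar^{J'}\langle x\rangle^{-p})$ for all $p$.

If $\sum s_j=t$, then $\Tr e^{-itX_u-N\hbar X_u^2/2}=\Tr\mathcal K(s_{N-1})\cdots\mathcal K(s_0)$. We average this identity over the steps. Write $s_j=t/N+\zeta_j$ with $\sum\zeta_j=0$, and $\prod ds_j=dt\,d\zeta$. Let $\varpi(\zeta)=c_N\vartheta(16|\zeta|^2)$ have integral one. It is supported in $|\zeta|\le1/4$ and equals $c_N$ for $|\zeta|\le1/5$, so
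\begin{equation}\label{vol}
c_N\operatorname{vol}\{|\zeta|\le1/3\}\le C^N .
\end{equation}
Replacing each $\mathcal K$ by $\mathcal K_J$ leads to the integral over chains
\begin{equation}\label{path}
I(u)=\frac{h^{-nN}}{2\pi}\int g^\sharp(t,\sqrt\hbar)\,\varpi(\zeta)\prod_j
\Big[\mathbf 1_{D\le\delta_0}\,e^{i\Psi/\hbar}\sum_{k<J}\hbar^kb_k\Big](s_j,z_{j+1},z_j)\,d\x .
\end{equation}
We have $\|\mathcal K-\mathcal K_J\|_{\rm HS}=O(\hbar^{J'-n})$. In case (iii) this uses Lemma \ref{kernel}(c) and $\hbar J\le1/\Gamma$. For $J'$ large it follows that $\|\mathcal K_J\|\le1+1/N$, and a telescoping sum gives $Z(g,u)-I(u)=O(N^2\hbar^{J'-2n})$.

The $u$-derivatives of order $2m$ of $Z$ and of $I$ are $O(\hbar^{-C(m)})$, by Lemma \ref{apriori} and by Leibniz' rule for the product of operators. So (\ref{interp}) gives
\[
\partial_u^m(Z-I)=O(\hbar^{J'/2-C(m)}).
\]
It remains to expand $\partial_u^mI$. Only the $b_k$ depend on $u$, so this is a sum of $N^m$ integrals like (\ref{path}), in which at most $m$ factors are differentiated. Steps 2 to 4 apply to each of them, and we write them for $m=0$.

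\medskip\noindent\emph{Step 2: localization.}
Consider the tube of chains $\x^*+v$ with $|v|\le R$. Here $\x^*$ runs over the exact chains for which this ball meets the support of the integrand. Such chains have $|\zeta^*|\le1/3$ and duration at most $\min(\tau,2N)+\sqrt NR$, so Lemma \ref{geom} applies to them.

By (H.6), $\mathcal D\ge c\Lambda\sqrt\hbar$ on the rest of the support. The product in (\ref{path}) is bounded by $C^Ne^{-c\mathcal D^2/\hbar}$. Integrating successively in $z_{N-1},\dots,z_0$ gives $h^{-nN}\int e^{-c\mathcal D^2/2\hbar}\prod dz_j\le C^N\hbar^{-n}$. Thus the complement of the tube contributes
\begin{equation}\label{out}
O\big(C^N\hbar^{-n}e^{-c\Lambda^2}\big).
\end{equation}

By Lemma \ref{geom}, $t_0\in\R/T_\gamma^*\Z$, $\zeta^*$ and $v$ are coordinates on the part of the tube that belongs to $\gamma$. In these coordinates $d\x=\prod_j\mathcal J_j\;dv\,dt_0\,d\zeta^*$, where $\mathcal J_j$ is the Jacobian of $(t_j,y_j)\mapsto z_j$. The differentials in Lemma \ref{kernel}(a) cancel around the cycle. So the total phase is $S_\gamma+Q(v)+\mathcal R(v)$, where $Q$ is a quadratic form and
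\begin{equation}\label{phase}
\im Q(v)\ge c|\mathcal Lv|^2\ge c'|v|^2/G^2,\qquad |\mathcal R(v)|\le C\sum_j|v_j|^3\le C|v|^3 .
\end{equation}
Let $\mathcal A(v,\eps)$ be the product of $g^\sharp(t,\eps)\varpi(\zeta)/2\pi$ and the $N$ factors $\mathcal J_j\sum_{k<J}\eps^{2k}b_k$. We must expand
\begin{equation}\label{fibre}
h^{-nN}\int_{|v|\le R}e^{i(Q(v)+\mathcal R(v))/\hbar}\,\mathcal A(v,\sqrt\hbar)\,dv .
\end{equation}
On the domain of integration $|\mathcal R|\le\frac14\im Q$, since $R\le\delta/G^2$.

\medskip\noindent\emph{Step 3: reduction to holomorphic data.}
We modify $\mathcal R$ and $\mathcal A$ so that they become holomorphic for $|v|\le\delta$, $|\eps|\le\delta/\Lambda$, and satisfy there
\[
|\mathcal R|\le C|v|^3,\qquad |\mathcal A|\le\mathcal N:=c_NC^NC_* .
\]
Here $C_*$ is a constant depending on $J$ in case (ii), and $C_*=2^J$ in case (iii). We keep the Taylor coefficients of $\mathcal R$ up to order $2J+1$, and those of $\mathcal A$ up to order $2J-1$.

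In case (ii), replace each term of the phase and each factor of $\mathcal A$ by its Taylor polynomial of degree $2J+2$ in $v$. For $\delta$ small the bounds hold with $C$ independent of $J$. The integrand of (\ref{fibre}) changes by $O(R^{2J+3}/\hbar)\,\mathcal Ne^{-\im Q/2\hbar}$, and $R^{2J+3}/\hbar\le\hbar^{2J/3}$.

In case (iii), the phase and the $N$ factors are already holomorphic, with the required bounds, by Lemma \ref{kernel}(c). Replace $g^\sharp$ by its Taylor polynomial of degree $2J-1$ in $t-T_\gamma=\sum\xi_j=O(\sqrt N\delta)$. Replace $\vartheta$ by its Taylor polynomial of the same degree in $16(\sum\zeta_j^2-|\zeta^*|^2)=O(\delta)$. By (\ref{sharp}) and $|\vartheta^{(l)}|\le(CJ)^l$, both polynomials are $O(e^{CJ\delta})$. For real $v$, both remainders are $O((CJ\delta)^{2J}/(2J)!)=O((C'\delta)^{2J})$. For $\delta$ small, the integrand changes by at most $e^{-2J}\mathcal Ne^{-\im Q/2\hbar}$.

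\medskip\noindent\emph{Step 4: stationary phase.}
Put $v=\sqrt\hbar\,Y$ and
\[
\Xi(\eps,Y)=\exp\big(i\eps^{-2}\mathcal R(\eps Y)\big)\,\mathcal A(\eps Y,\eps)=\sum_l\eps^lp_l(Y).
\]
The polynomial $p_l$ has degree at most $3l$ and the parity of $l$. Fix a real $Y$ and let $x=\max(1,|Y|/G\Lambda)$. For complex $\eps$ with $|\eps|\le\lambda\sqrt\hbar/x$ we have $|\eps|\le\delta/\Lambda$ and $|\eps Y|\le\delta/G^2$. So (\ref{phase}) gives $|\Xi|\le\mathcal Ne^{\im Q(Y)/4}$ on this disc. By Cauchy's inequalities,
\[
\hbar^{l/2}|p_l(Y)|\le\mathcal N(x/\lambda)^le^{\im Q(Y)/4}.
\]
For $|Y|\le G\Lambda$, the terms $l\ge2J$ of $e^{iQ}\,\Xi(\sqrt\hbar,Y)$ therefore add up to at most $2\mathcal N\lambda^{-2J}e^{-\im Q/2}$. For $|Y|>G\Lambda$, the terms $l<2J$ add up to at most
\[
2\mathcal Nx^{2J}e^{-c\Lambda^2x^2}e^{-\im Q/2}\le2\mathcal Ne^{-c\Lambda^2}e^{-\im Q/2},
\]
because $c\Lambda^2\ge J$. So we may keep only the terms $l<2J$ and integrate them over all of $\R^{2nN}$. The odd ones give zero.

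By (\ref{gap}), $\int e^{-\im Q/2}dY\le C^NG^{2n}$. By (\ref{vol}) and the orbit count, the set of chains $\x^*$ has measure at most $C^NG^{2n}/c_N$. Adding (\ref{out}) and the errors of Step 3, we obtain
\begin{equation}\label{exp}
I(u)=\sum_\gamma e^{iS_\gamma/\hbar}\sum_{k<J}\hbar^ke_{\gamma,k}+\mathrm{Err},\qquad
e_{\gamma,k}=(2\pi)^{-nN}\!\int dt_0\,d\zeta^*\!\int e^{iQ}p_{2k}\,dY,
\end{equation}
with
\[
\mathrm{Err}=O\Big(C^NG^{4n}\hbar^{-n}C_*\big(\lambda^{-2J}+e^{-c\Lambda^2}+r_J\big)\Big).
\]
Here $r_J=\hbar^{2J/3}$ in case (ii) and $r_J=e^{-2J}$ in case (iii).

In case (ii), $C^NG^{4n}$ is bounded by a power of $\hbar^{-1}$ that does not depend on $J$. So $\mathrm{Err}=O(\hbar^\ell)$ for $J$ large. In case (iii), $\mathrm{Err}=O(C^N\hbar^{-2n}e^{-J})$, which is $O(\hbar^\infty)$ since $J\ge\Gamma(\tau+L^2)$.

\medskip\noindent\emph{Step 5: the coefficients.}
Once $N$, $\varpi$ and the jet of $g$ at $T_\gamma$ are given, $e_{\gamma,k}$ depends neither on $\hbar$ nor on $J>k$. Freeze these data, localize $g$ near $T_\gamma$, and let $\hbar\to0$. Insert in the trace the pseudodifferential operator $\mathcal B^*\psi\mathcal B$, with $\psi\in C_0^\infty$. This multiplies the integrand of (\ref{path}) by $\psi(z_0)$, and the argument of case (ii) applies with $G$ constant. Take $\psi=1$ near $\gamma$ and $\psi=0$ near the finitely many other orbits involved. Comparison with (\ref{gutz}) gives
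\[
e_{\gamma,k}=A_\gamma e^{i\pi\nu_\gamma/2}d_{\gamma,k}(g,u).
\]
This proves (ii) and (iii).

With frozen data, $\varpi$ may be any smooth probability density supported in $|\zeta|\le1/4$. Comparing the leading terms for all $\psi$ and all $\varpi$ gives, at each $\x^*$,
\begin{equation}\label{lead}
(2\pi)^{-nN}\Big|\prod_j\mathcal J_jb_0\Big|_{v=0}\,\Big|\int e^{iQ}dY\Big|=|\det(1-P_\gamma)|^{-1/2}.
\end{equation}
We may now use Lemma \ref{geom} with $G=G(T_\gamma+1)$. It gives $A_\gamma\le C^NG^{2n}$, and the orbit count yields the first bound in (i).

For the second bound take $\varpi$ proportional to $\vartheta((4|\zeta|)^{2N})$, so that $\int|\partial^\alpha\varpi|\le C_\alpha N^{|\alpha|}$. The factors $\mathcal J_jb_0$ are bounded below, and at most $2k+m$ of them are altered in any term of $\partial_u^mp_{2k}$. So, after division by their product, $\partial_u^mp_{2k}$ is a sum of $O(N^{C(k,m)})$ monomials of degree at most $6k$. Their coefficients are $O(N^{C(k,m)})$ times products $g^{(l)}(T_\gamma)\partial^\alpha\varpi(\zeta^*)$ with $l,|\alpha|\le2k$. By (\ref{phase}), the inverse of the matrix of $Q$ has norm $O(G^2)$. Wick's formula then bounds the integral of each monomial against $e^{iQ}$ by $C(k)G^{6k}|\int e^{iQ}dY|$. Inserting this and (\ref{lead}) in (\ref{exp}) proves (i).
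\end{proof}

\section{The regime of temperature $T\lesssim\hbar$}

Assume $\eta<\infty$. By Theorem \ref{long}(i), the abscissa of convergence
\[
\mathcal P=\inf\Big\{s:\ \sum_\gamma A_\gamma e^{-sT_\gamma}<\infty\Big\}
\]
is less than $+\infty$. By (\ref{gutz}) and (\ref{split}), the leading contributions of $\gamma$ to $M$ and to $\hbar\chi$ are
\[
M_\gamma=\frac{m_\gamma\sin\Theta_\gamma}{\sigma\sinh(\pi T_\gamma/\sigma)\,|\det(1-P_\gamma)|^{1/2}},\qquad
\chi_\gamma=\frac{-r_\gamma m_\gamma^2\cos\Theta_\gamma}{\sigma\sinh(\pi T_\gamma/\sigma)\,|\det(1-P_\gamma)|^{1/2}} .
\]

\begin{theorem}\label{main}
Assume (H.1--6).

{\rm(a)} Let $\pi/\sigma_1>\max(\mathcal P,6(n-1)\eta)$. There is $\delta>0$ such that, uniformly for $0<\sigma\le\sigma_1$,
\begin{equation}\label{true}
M=\overline M+\sum_\gamma M_\gamma+O(\hbar^\delta),\qquad
\chi=\overline\chi+\frac1\hbar\Big(\sum_\gamma\chi_\gamma+O(\hbar^\delta)\Big).
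\end{equation}
The sums run over all periodic orbits and converge absolutely.

{\rm(b)} Let $\eta=0$. For arbitrary $\sigma_1$, $m$ and $\ell$ there are $K$ and $J$ such that, with $\tau=KL$ and uniformly for $0<\sigma\le\sigma_1$,
\begin{equation}\label{full}
\hbar^{m-1}\partial_\kappa^m(\Omega-\overline\Omega)=
2\re\sum_{k<J}\hbar^k\sum_\gamma A_\gamma e^{i\Theta_\gamma}\,\partial_u^md_{\gamma,k}(\rho_\tau w_\sigma,0)+O(\hbar^\ell).
\end{equation}
If $\pi/\sigma_1>\mathcal P$, one may replace $\rho_\tau$ by 1 and take $J=\ell$. Every series then converges absolutely.

{\rm(c)} Let the system be analytic, with $G(t)\le C(1+t)^\varrho$, and put $\alpha=1/(1+6\varrho)$. There are $c,c'>0$ such that (\ref{full}) holds with $\tau=c\hbar^{-\alpha}$ and $J=\lceil c'\hbar^{-\alpha}\rceil$, uniformly for
\[
k_BT\ge C_{\ell,m}\,\hbar^{1+\alpha}\log(1/\hbar).
\]
For an Anosov flow $\alpha=1$.
\end{theorem}

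\begin{proof}
We start from (\ref{split}) and write $g_\sigma=\rho_\tau g_\sigma+(1-\rho_\tau)g_\sigma$. By (\ref{w}), the first part satisfies (\ref{g1}) uniformly in $\sigma>0$. It also satisfies (\ref{g2}) if $\vartheta$ is chosen as in section 3. Changing $\vartheta$ in the definition of $g_\sigma$ only costs $O(\hbar^\infty)$, since no period lies in $]0,3\tau_0]$.

(a) Choose $K$ and $\eps_0$ such that
\[
6K\eta<1,\qquad (1-2\eps_0)\pi K/\sigma_1>n-1,\qquad (1-\eps_0)\pi/\sigma_1>\mathcal P,
\]
and put $\tau=KL$. The tail (\ref{tail}) is $O(\hbar^\delta)$, and Theorem \ref{long}(ii) applies to $\rho_\tau g_\sigma$. For $T_\gamma\le\tau$ we have $\hbar G(T_\gamma+\tau_0)^6=O(\hbar^\delta)$. By Theorem \ref{long}(i) and (\ref{w}), the terms with $k\ge1$ therefore add up to
\[
O(\hbar^\delta)\sum_\gamma A_\gamma T_\gamma^Ce^{-(1-\eps_0)\pi T_\gamma/\sigma_1}=O(\hbar^\delta).
\]
Removing $\rho_\tau$ from the term $k=0$ costs $O(e^{-c\tau})=O(\hbar^{cK})$.

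(b) Now every $K$ is allowed. Take it so large that (\ref{tail}) is $O(\hbar^\ell)$, and apply Theorem \ref{long}(ii). Suppose $\pi/\sigma_1>\mathcal P$. Since $G$ grows subexponentially, Theorem \ref{long}(i) shows that each series converges absolutely. Its tail beyond $(1-\eps_0)\tau$ is $O(e^{-c\tau})$, with $c$ independent of $k$. For $K$ large we may thus drop $\rho_\tau$, and then the terms with $k\ge\ell$.

(c) Take $J=\lceil2\Gamma\tau/\tau_0\rceil$. For $c$ small the condition of Theorem \ref{long}(iii) holds, because $\hbar\tau^{1+6\varrho}=c^{1+6\varrho}$. The assumption on $T$ gives $\tau/\sigma\ge c\,C_{\ell,m}L$, so (\ref{tail}) is $O(\hbar^\ell)$ for $C_{\ell,m}$ large.
\end{proof}

\begin{remark}
The left side of (\ref{full}) is the true response, and $\rho_\tau$ only prescribes how the series is summed. The factor $1/\hbar$ in (\ref{true}) comes from differentiating $e^{iS_\gamma/\hbar}$; it is missing from the formula for $\chi_{osc}$ printed in \cite{cr}. Part (b) applies to all the systems of Proposition \ref{ex}. Part (c) applies to those which are analytic, in particular to the wells of Remark \ref{wells}.
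\end{remark}

\begin{remark}
For $n=2$ the mean level spacing is of order $\hbar^2$. For analytic Anosov systems, (c) thus reaches the level spacing up to a logarithmic factor. When $\pi/\sigma<\mathcal P$ the sum in (\ref{full}) may involve large cancellations. We do not estimate them, and we draw no conclusion about the statistics of the levels.
\end{remark}

\section{Wells for which the smearing cannot be removed}

In this section $n=2$, $\sigma$ is fixed and (H.5) holds. By (\ref{gutz}) and Lemma \ref{mean}, each smeared magnetization
\[
M_\tau=\overline M+2\re\partial_uZ(\rho_\tau g_\sigma,0)
\]
is bounded as $\hbar\to0$, uniformly for chemical potentials near $\mu$. We compare it with
\[
M^*(\hbar)=\sup_{|\mu'-\mu|\le\sqrt\hbar}|M(\mu')| .
\]
Lemmas \ref{apriori} and \ref{mean} give $M^*(\hbar)=O(\hbar^{-1})$. Fix $g_0\in C_0^\infty(]-\tau_0,\tau_0[)$ equal to 1 near 0.

\begin{lemma}\label{aver}
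For $t\ge T_0$ we have $|\partial_uZ(g_0(\cdot-t),0)|\le C\,t\,e^{\pi t/\sigma}(1+M^*(\hbar))$.
\end{lemma}

\begin{proof}
Let $g=g_0(\cdot-t)$ and $k=(g/w_\sigma)^\sim$. Then $\widetilde g=k*2\re\widetilde g_\sigma$, so
\[
\partial_uZ(g,0)=\int k(x)\,M_{osc}(\mu+\hbar x)\,dx,\qquad |k(x)|\le C_p\,t\,e^{\pi t/\sigma}\langle x\rangle^{-p}.
\]
For $|x|\le\hbar^{-1/2}$ we have $|M_{osc}|\le C+M^*$ by Lemma \ref{mean}. For the other $x$, Lemma \ref{apriori} gives $|M_{osc}|\le C\hbar^{-1}\langle x\rangle^C$, which suffices for $p$ large.
\end{proof}

Consider first the model (\ref{fd}). Its frequencies are $\omega_\pm=\sqrt{1+\kappa^2/4}\pm\kappa/2$, and (H.5) holds if their ratio is irrational. The orbits are then the repetitions of the two normal modes, with
\[
T_\gamma\in\frac{2\pi}{\omega_\pm}\mathbb N,\qquad S_\gamma=ET_\gamma,\qquad
r_\gamma m_\gamma=ET_\gamma\frac{\partial_\kappa\omega_\pm}{\omega_\pm}\ne0,\qquad
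A_\gamma=\frac1{2\omega_\pm\delta_\gamma},
\]
where $\delta_\gamma=|\sin(\omega_\mp T_\gamma/2)|$. Thus $\mathcal P=\limsup T_\gamma^{-1}\log(1/\delta_\gamma)$. It equals 0 for almost every $\kappa$, and $+\infty$ on a dense $G_\delta$ set.

\begin{theorem}\label{liou}
In the model (\ref{fd}), let $\omega_+/\omega_-$ be irrational. If $\pi/\sigma>\mathcal P$, then (\ref{true}) holds. If $\pi/\sigma<\mathcal P$, then
\[
\limsup_{\hbar\to0}\frac{\log M^*(\hbar)}{\log(1/\hbar)}\ge1-\frac\pi{\sigma\mathcal P}.
\]
In particular, for a dense $G_\delta$ set of $\kappa$, (H.1--5) hold but $M^*(\hbar)$ is not $O(\hbar^{-1+\eps})$ for any $\sigma,\eps>0$.
\end{theorem}

\begin{proof}
We use the known exactness of the trace formula for oscillators \cite{bj,ghj}. The eigenvalues of $X_0$ are $e_j-E/\hbar$, where $e_j=\omega_+(j_++\frac12)+\omega_-(j_-+\frac12)$. The function $-1/(4\sin\frac{\omega_+t}2\sin\frac{\omega_-t}2)$ equals $\sum e^{-ite_j}$ below the real axis and $\sum e^{ite_j}$ above it. Taking the difference of the boundary values gives
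\[
Z(g,0)=\sum_\gamma A_\gamma e^{i\Theta_\gamma}g(T_\gamma)+\sum_j\widetilde g(-e_j-E/\hbar).
\]
For a given compactly supported $g$, this remains true for nearby $\kappa$ and can be differentiated. Let $g$ have bounded derivatives and support in $[\tau_0,CL]$. Then the last sum and its derivatives are $O(\hbar^\infty)$. If $\delta_\gamma\ge\hbar$ for the orbits involved, we get
\begin{equation}\label{exact}
\partial_u^mZ(g,0)=\sum_\gamma A_\gamma e^{i\Theta_\gamma}\Big[(-ir_\gamma m_\gamma)^mg(T_\gamma)
+O\Big(\frac{\hbar T_\gamma^m}{\delta_\gamma}\max_{l\le m}|g^{(l)}(T_\gamma)|\Big)\Big]+O(\hbar^\infty).
\end{equation}

If $\pi/\sigma>\mathcal P$, choose $K$ and $\eps_0$ with $K\mathcal P<1<(1-2\eps_0)\pi K/\sigma$. Then $\hbar/\delta_\gamma=O(\hbar^\delta)$ for $T_\gamma\le KL$. The proof of Theorem \ref{main}(a) applies, with (\ref{exact}) in place of Theorem \ref{long}.

Now let $\pi/\sigma<s<\mathcal P$. Infinitely many $\gamma$ satisfy $\delta_\gamma\le e^{-sT_\gamma}$. For such $\gamma$, the support of $g=g_0(\cdot-T_\gamma)$ contains exactly one other period $T_{\gamma'}$, which belongs to the other mode. The numbers $|T_\gamma-T_{\gamma'}|$, $\delta_{\gamma'}$ and $\delta_\gamma$ are comparable. For a large fixed $C$ we can therefore choose $1/\hbar\in[C/\delta_\gamma,2C/\delta_\gamma]$ so that the two main terms of (\ref{exact}), with $m=1$, have the same argument. They then dominate the errors, and $|\partial_uZ(g,0)|\ge cT_\gamma/\delta_\gamma$. Lemma \ref{aver} gives
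\[
1+M^*(\hbar)\ge c\,\delta_\gamma^{-1}e^{-\pi T_\gamma/\sigma}\ge c'\,\hbar^{-1+\pi/(\sigma s)}.
\]
It remains to let $s\to\mathcal P$.
\end{proof}

For anharmonic wells the divergence needs no arithmetic accident. We say that an elliptic orbit \emph{has twist} if some Birkhoff coefficient of its Poincar\'e map is non-zero. Estimate (\ref{res}) below is an analogue, at an elliptic point, of the bounds on Greene's residues near an invariant circle \cite{mk,fl}.

\begin{theorem}\label{ell}
Let $n=2$, and let the system be analytic and satisfy (H.5). Suppose that $\Sigma$ contains a primitive elliptic orbit $\gamma_0$ with twist. Then there are $c>0$ and infinitely many primitive orbits $\gamma$ with
\begin{equation}\label{res}
|\det(1-P_\gamma)|\le e^{-cT_\gamma\log T_\gamma}.
\end{equation}
Hence $\mathcal P=+\infty$. If moreover $m_{\gamma_0}\ne0$ and distinct orbits have distinct actions, then $\limsup_{\hbar\to0}M^*(\hbar)=\infty$ for every $\sigma>0$.
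\end{theorem}

\begin{proof}
By (H.5), the rotation number $\alpha$ of $\gamma_0$ is irrational. So in suitable analytic symplectic coordinates, with polar form $(\theta,I)$, the Poincar\'e map agrees to as high an order as we wish with
\[
(\theta,I)\mapsto(\theta+\omega(I),I),\qquad \omega(I)=2\pi\alpha+c_kI^k+\cdots,\quad c_k\ne0,
\]
where $\omega$ is a polynomial. Let $l/N$ be a convergent of $\alpha$ with $N$ large and $(l/N-\alpha)c_k>0$. Define the small number $I_N>0$ by $\omega(I_N)=2\pi l/N$. Then $I_N^k\le CN^{-2}$. Put $d=\frac14\log(1/I_N)$.

On the complex domain $|I-I_N|\le2cI_N$, $|\im\theta|\le d+1$, the moduli of $\sqrt Ie^{\pm i\theta}$ lie between $c'I_N^{3/4}$ and $CI_N^{1/4}$. So the Poincar\'e map differs there from its normal form by an arbitrarily high power of $I_N$. Also $N|\omega(I)-\omega(I_N)|=O(1/N)$. Hence $N$ iterates are defined on $|I-I_N|\le cI_N$, $|\im\theta|\le d$. The last one is $(\theta+2\pi l+\Delta_1,\ I+\Delta_2)$, where
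\[
\Delta_1=N(\omega(I)-\omega(I_N))+O(I_N^{k+2}),\qquad \Delta_2=O(I_N^{k+2}).
\]

We follow Birkhoff's construction. By Rouch\'e's theorem, $\Delta_1$ has a unique zero $I(\theta)=I_N+O(I_N^3)$. It is holomorphic, $2\pi$-periodic and real for real $\theta$. Let $\Delta(\theta)=\Delta_2(\theta,I(\theta))$. The real curve $I=I(\theta)$ and its image $I=I(\theta)+\Delta(\theta)$ enclose the same area, so $\Delta$ has a real zero. This gives a periodic point of least period $N$. All points of its orbit satisfy $I=I_N+O(I_N^3)$ and $\Delta_1=\Delta_2=0$, so they lie on the curve. Thus $\Delta$ has $N$ real zeros $\theta_1,\dots,\theta_N$, distinct modulo $2\pi$.

The maximum principle, applied to $\Delta(\theta)/\prod_j\sin\frac{\theta-\theta_j}2$ on $|\im\theta|\le d$, now gives
\[
|\Delta'(\theta_1)|\le(\sinh(d/2))^{-N}\le N^{-cN}.
\]
For the corresponding orbit $\gamma$ we have $|\det(1-P_\gamma)|=|\partial_I\Delta_1|\,|\Delta'(\theta_1)|$, with $\partial_I\Delta_1=O(N)$. Also $T_\gamma/N\to T_{\gamma_0}$. This proves (\ref{res}).

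For the last assertion fix such a $\gamma$ and let $g=g_0(\cdot-T_\gamma)$. By (\ref{gutz}), $\partial_uZ(g,0)$ is a trigonometric polynomial in $1/\hbar$, up to $O(\hbar)$. Its coefficient at the frequency $S_\gamma$ has modulus $A_\gamma|m_\gamma|$, so the upper limit of its modulus is at least this large. Lemma \ref{aver} gives
\[
1+\limsup_{\hbar\to0}M^*(\hbar)\ge c\,A_\gamma|m_\gamma|\,T_\gamma^{-1}e^{-\pi T_\gamma/\sigma}.
\]
Since $m_\gamma/N\to m_{\gamma_0}\neq0$, the right side is unbounded by (\ref{res}).
\end{proof}

\begin{remark}
By Theorem \ref{long}(i), the systems of Theorem \ref{ell} do not satisfy (H.6) with $\eta<\infty$. Two questions remain open. We do not know the true order of magnitude of $M$ for these systems. Nor do we know whether the condition $\pi/\sigma_1>6(n-1)\eta$ in Theorem \ref{main}(a) can be dropped, as it can in the model (\ref{fd}).
\end{remark}

\end{document}
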